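# An elementary proof that minimal extensions of Rep(G) are twisted doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelaki proved that a finite non-degenerate braided tensor category with a Lagrangian subcategory $\mathrm{Rep}(G)$, where $G$ is a finite group scheme, is the center of $\mathrm{Coh}(G,\omega)$ for some 3-cocycle $\omega$. We give a short direct proof, valid in every characteristic. It uses no Frobenius–Perron dimensions, exact module categories, exact sequences of tensor categories or factorizability. The main tools are Nakayama's lemma and the fundamental theorem of Hopf modules.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. We use the terminology of [EGNO]. An object of a linear monoidal category is *trivial* if it is isomorphic to $\mathbf 1^n$ for some $n\ge 0$.

Let $\mathcal D$ be a finite braided tensor category over $k$ with braiding $c$. The centralizer $\mathcal E'$ of a tensor subcategory $\mathcal E$ consists of the objects $X$ with $c_{V,X}c_{X,V}=\mathrm{id}$ for all $V\in\mathcal E$. The category $\mathcal D$ is *non-degenerate* if every object of $\mathcal D'$ is trivial. In that case $\mathcal E$ is *Lagrangian* if $\mathcal E'=\mathcal E$.

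Let $G$ be a finite group scheme over $k$. Write $\mathrm{Coh}(G)$ for the category of finite-dimensional $\mathcal O(G)$-modules, with tensor product $\otimes_k$ and action through the coproduct $\Delta$. Given a normalized 3-cocycle $\omega\in(\mathcal O(G)^{\otimes3})^\times$, taking multiplication by $\omega$ as the associator gives the tensor category $\mathrm{Coh}(G,\omega)$. Its Drinfeld center $\mathcal Z(\mathrm{Coh}(G,\omega))$ is the representation category of the twisted double $D^\omega(G)$, by the construction of the double [Ma, G1].

**Theorem** ([G2, Theorem 1.1]). *Let $\mathcal D$ be a finite non-degenerate braided tensor category over $k$ containing a Tannakian Lagrangian subcategory $\mathcal E=\mathrm{Rep}(G)$, where $G$ is a finite group scheme. Then for some $\omega\in H^3(G,\mathbb G_m)$ there is a braided tensor equivalence*
$$\mathcal D\simeq\mathcal Z(\mathrm{Coh}(G,\omega))\simeq \mathrm{Rep}(D^\omega(G)).$$

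### Previous results

In characteristic zero the theorem is due to Drinfeld, Gelaki, Nikshych and Ostrik [DGNO1, Theorem 4.5], [DGNO2, Theorem 4.64]. In positive characteristic, the only previous proof I know is Gelaki's [G2].

That proof considers the category $\mathcal C$ of modules in $\mathcal D$ over the algebra $A=\mathcal O(G)\in\mathcal E$. It shows first that $\mathcal D\simeq\mathcal Z(\mathcal C)$, and then that $\mathcal C\simeq\mathrm{Coh}(G,\omega)$. It relies on:

1. the theorem of Etingof and Ostrik that an exact algebra remains exact in a larger finite tensor category [EO2, Corollary 12.4];
2. Shimizu's theorems on dimensions of centralizers and on the factorizability of non-degenerate categories [S, Theorems 4.9 and 4.2];
3. exact sequences of tensor categories with respect to a module category, and their duals [EG];
4. the Morita theory of exact module categories, including Morita invariance of the center [EGNO, Chapter 7];
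5. Frobenius–Perron dimensions and the existence of quasi-fiber functors [EO1].

General results now cover the first half of that argument. Simple algebras are exact [CSZ, Theorem 7.1], and a factorizable category with a Lagrangian algebra is a center (see [OU, §5], and [SY] for the classification of Lagrangian algebras). These results belong to the theory of exact module categories, and they do not identify $\mathcal C$.

### What is new

The proof below uses none of items 1–5 and none of the later results. It reverses the order of the argument: we identify $\mathcal C$ first, without knowing that it is rigid or that its tensor product is exact. Three direct arguments replace the general theory.

* Proposition 3 recognizes the categories $\mathrm{Coh}(H,\omega)$, $H\subset G$, among graded categories with a merely right exact tensor product. Nakayama's lemma handles the non-reduced structure of $G$, which simple objects do not see.
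* Lemma 2 derives full faithfulness of $\mathcal D\to\mathcal Z(\mathcal C)$ straight from the definition of non-degeneracy. It also forces $H=G$.
* Section 5 proves essential surjectivity by writing each object of the center as a cokernel, with no dimension count.

The use of $A$-modules and of the central free module functor comes from [DGNO1]. The action of $\mathcal O(G)$ in Lemma 1 is the one considered in [G2]; it is the scheme version of the grading of Kirillov and Müger [K, Mü]. For fusion categories, full faithfulness of braided functors with non-degenerate source is well known [DMNO]. We prove everything we need about these constructions.

Apart from the basic formalism of abelian and monoidal categories, we quote two textbook facts.

* **Hopf modules** [Mo, Theorem 1.9.4]. Let $G$ act on $A=\mathcal O(G)$ by right translation. Every $A$-module in $\mathrm{Rep}(G)$ is a direct sum of copies of $A$.
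* **Larson–Sweedler** [Mo, Theorem 2.1.3]. A finite-dimensional Hopf algebra is a Frobenius algebra, hence injective as a module over itself.

## 2. Setup

Put $R=\mathcal O(G)$ and $kG=R^*$. For $g\in G(k)$ let $\mathfrak m_g\subset R$ be its maximal ideal, and let $e$ be the identity of $G$. A representation of $G$ on $k^n$ is a matrix $\rho\in GL_n(R)$ with $\Delta\rho_{ij}=\sum_l\rho_{il}\otimes\rho_{lj}$. The entries of such matrices span $R$.

We suppress associativity and unit constraints, except when constructing $\omega$. *Dualizable* means having both a left and a right dual.

### The center

An object of the center $\mathcal Z(\mathcal C)$ of a monoidal category $\mathcal C$ is an object $Z$ with a *half-braiding*. This is a natural isomorphism $\gamma_M:M\otimes Z\to Z\otimes M$ with
$$\gamma_{M\otimes N}=(\gamma_M\otimes \mathrm{id}_N)(\mathrm{id}_M\otimes\gamma_N).$$
The braiding $(Z,\gamma)\otimes(Z',\gamma')\to(Z',\gamma')\otimes(Z,\gamma)$ is $\gamma'_Z$. (For the opposite convention, apply the theorem to $\mathcal D$ with the reverse braiding.)

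In particular, a half-braiding on $\mathbf 1^n$ is a natural family of invertible $n\times n$ matrices $\gamma_M$ over $\mathrm{End}(M)$ such that
$$(\gamma_{M\otimes N})_{ij}=\sum_l(\gamma_M)_{il}\otimes(\gamma_N)_{lj}.\tag{1}$$

### The free module functor

We recall a standard construction [P, DGNO1], which works for any commutative algebra. Let $A\in\mathcal E$ be the commutative algebra $\mathcal O(G)$ with the right translation action. Note that $\mathrm{Hom}_{\mathcal D}(\mathbf 1,A)=k$.

Let $\mathcal C$ be the category of right $A$-modules $(M,\mu)$ in $\mathcal D$. Each is a bimodule with left action $\mu\, c_{A,M}$. Thus $\mathcal C$ is monoidal, with unit $A$ and with product $\otimes_A$, which is right exact in each variable. The functor
$$F:\mathcal D\to\mathcal C,\qquad F(X)=X\otimes A,$$
is exact, faithful and monoidal. It is left adjoint to the forgetful functor, so it takes a projective generator to a projective generator. Hence $\mathcal C$ is a finite abelian category. Every $M\in\mathcal C$ is a quotient of the dualizable object $F(M)$.

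The map $c_{A,X}:A\otimes X\to F(X)$ is an isomorphism of left $A$-modules. So $F(X)$ is free on $X$ on both sides, and we identify
$$M\otimes_AF(X)=M\otimes X,\qquad F(X)\otimes_AM=X\otimes M .$$
The right action on $M\otimes X$ is $(\mu\otimes\mathrm{id})(\mathrm{id}\otimes c_{A,X}^{-1})$.

Put $\gamma^X_M=c_{M,X}$. This map is $A$-linear, because $c_{M,X}(\mu\otimes\mathrm{id})=(\mathrm{id}\otimes\mu)c_{M\otimes A,X}$. The two hexagon axioms say that $\gamma^X$ is a half-braiding on $F(X)$ and that it is compatible with tensor products in $X$. Naturality of $c$ with respect to $Y\to Y\otimes A$ gives $\gamma^X_{F(Y)}=F(c_{Y,X})$. We obtain a braided monoidal functor
$$\widetilde F:\mathcal D\to\mathcal Z(\mathcal C),\qquad X\mapsto(F(X),\gamma^X).$$

Finally, let $V\in\mathcal E$ have underlying vector space $\underline V$. The coaction $\tau:V\to\underline V\otimes A$ is $G$-linear. Its $A$-linear extension
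$$t_V:F(V)\to\underline V\otimes A$$
is multiplication by the invertible matrix $\rho$ of $V$. So $t_V$ is an isomorphism, and like the coaction it is natural and monoidal in $V$. We use it to identify $F(V)$ with the trivial object $\underline V\otimes A=A^n$ of $\mathcal C$.

## 3. What the two hypotheses give

A *$G$-grading* on a $k$-linear monoidal category is a family of algebra homomorphisms $\theta_M:R\to\mathrm{End}(M)$, with each $\theta_M(f)$ natural in $M$, such that
$$\theta_{\mathbf 1}(f)=f(e)\,\mathrm{id},\qquad \theta_{M\otimes N}(f)=\sum\theta_M(f_{(1)})\otimes\theta_N(f_{(2)}).\tag{2}$$
Here $\Delta f=\sum f_{(1)}\otimes f_{(2)}$. An object $M$ has *degree* $g\in G(k)$ if $\theta_M(\mathfrak m_g)=0$.

The Lagrangian hypothesis is used only in the following lemma.

**Lemma 1.** *The category $\mathcal C$ has a $G$-grading $\theta$ such that*
$$\gamma^V_M=\big(\theta_M(\rho_{ij})\big)_{i,j}\tag{3}$$
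*for every $V\in\mathcal E$ with matrix $\rho$. Every object of degree $e$ is trivial.*

*Proof.* Fix $M$. The elements $\gamma_M^V\in\mathrm{End}_k(\underline V)\otimes\mathrm{End}_{\mathcal C}(M)$ are natural in $V$. The natural endomorphisms of $V\mapsto\underline V$ form the algebra $kG=R^*$. So there is a unique linear map $\theta_M:R\to\mathrm{End}_{\mathcal C}(M)$ satisfying (3).

Since $\widetilde F$ is monoidal, $\theta_M(1)=\mathrm{id}$ and $\theta_M(\rho_{ij}\rho'_{ab})=\theta_M(\rho'_{ab})\theta_M(\rho_{ij})$ for any representations $\rho,\rho'$. As $R$ is commutative, $\theta_M$ is an algebra homomorphism. Naturality in $M$ follows from that of $\gamma^V$. Equation (2) follows from (1) and $\gamma^V_A=\mathrm{id}$.

For the last claim we make (3) explicit. Let $\tau_1,\dots,\tau_n:V\to A$ be the components of $\tau$. The isomorphisms
$$t'=\mathrm{id}_M\otimes_A t_V:M\otimes V\to M^n,\qquad t''=t_V\otimes_A\mathrm{id}_M:V\otimes M\to M^n$$
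have components $\mu(\mathrm{id}\otimes\tau_i)$ and $\mu\, c_{A,M}(\tau_i\otimes\mathrm{id})$ respectively. Naturality of $c$ gives $t''=t'c_{V,M}$. Hence
$$\big(\theta_M(\rho_{ij})\big)=t''\,c_{M,V}\,t'^{-1}=t'\,(c_{V,M}c_{M,V})\,t'^{-1}.$$
If $M$ has degree $e$, the left side is the identity for every $V$. Then $M$ lies in $\mathcal E'=\mathcal E$, so $M$ is a direct sum of copies of $A$ by the theorem on Hopf modules. ∎

Non-degeneracy is used only in the next lemma.

**Lemma 2.** *The functor $\widetilde F$ is fully faithful.*

*Proof.* We know that it is faithful. Since $\mathcal D$ is rigid and monoidal functors preserve duals, it suffices to show that every morphism $u:\widetilde F(\mathbf 1)\to\widetilde F(Y)$ comes from $\mathcal D$.

The $A$-linear map $u$ is determined by its restriction $u_0:\mathbf 1\to Y\otimes A$. Let $v:{}^*\!A\to Y$ correspond to $u_0$ by duality, and let $Y_0\subset Y$ be the image of $v$. Then $u_0$ factors through $Y_0\otimes A$.

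For $X\in\mathcal D$ put $d=c_{Y,X}c_{X,Y}-\mathrm{id}_{X\otimes Y}$. The double braiding of $\mathcal Z(\mathcal C)$ is natural with respect to $u$, and it is the identity when one factor is the unit. Since $\widetilde F$ is braided, this gives $F(d)\circ(\mathrm{id}_{F(X)}\otimes_A u)=0$. Restricting to $X\subset F(X)$ and then applying duality, we get
$$(d\otimes\mathrm{id}_A)(\mathrm{id}_X\otimes u_0)=0,\qquad\text{hence}\qquad d\circ(\mathrm{id}_X\otimes v)=0 .$$
So $d$ vanishes on $X\otimes Y_0$ for every $X$. Thus $Y_0\in\mathcal D'$, and $Y_0$ is trivial.

Since $\mathrm{Hom}_{\mathcal D}(\mathbf 1,A)=k$, it follows that $u_0$ is the tensor product of a morphism $y:\mathbf 1\to Y_0\subset Y$ with the unit of $A$. Therefore $u=\widetilde F(y)$. ∎

## 4. Recognizing Coh(H, ω)

In this section $\mathcal C$ is an abstract monoidal category, with product $\otimes$ and unit $\mathbf 1$.

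**Proposition 3.** *Let $\mathcal C$ be a nonzero finite $k$-linear abelian monoidal category whose tensor product is bilinear and right exact in each variable. Suppose that every object is a quotient of a dualizable object. Let $\theta$ be a $G$-grading on $\mathcal C$ for which all objects of degree $e$ are trivial.*

*Then there are a closed subgroup scheme $H\subset G$, a normalized 3-cocycle $\omega$ on $H$, and a $k$-linear monoidal equivalence $\mathcal C\simeq\mathrm{Coh}(H,\omega)$ taking $\theta_M(f)$ to multiplication by $f|_H$.*

*Proof.* By Schur's lemma every simple object has a unique degree. Degrees pass to subquotients, and by (2) they multiply under $\otimes$. A simple subobject of $\mathbf 1$ has degree $e$, so it is trivial. Hence $\mathbf 1$ is simple.

**Step 1.** *A simple object $S$ of degree $g$ is invertible, and every object of degree $g$ is a direct sum of copies of $S$.*

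Choose an epimorphism $X\to S$ with $X$ dualizable. It gives a nonzero map $\mathbf 1\to S\otimes X^*$, so $\mathbf 1$ is a composition factor of $S\otimes X^*$. By right exactness, $\mathbf 1$ is a composition factor of $S\otimes T$ for some composition factor $T$ of $X^*$. Then $T$ has degree $g^{-1}$. So $S\otimes T$ and $T\otimes S$ are trivial, and $S\otimes T\cong\mathbf 1^m$ with $m\geq1$.

If $U$ is trivial and $L$ is simple, then by Schur's lemma every endomorphism of $L\otimes U$ has the form $\mathrm{id}_L\otimes b$. So for any $a\in\mathrm{End}(S\otimes T)$ we can find $b\in\mathrm{End}(T\otimes S)$, and then $a'\in\mathrm{End}(S\otimes T)$, with
$$a\otimes\mathrm{id}_S=\mathrm{id}_S\otimes b,\qquad b\otimes\mathrm{id}_T=\mathrm{id}_T\otimes a'.$$
It follows that $a\otimes\mathrm{id}_{S\otimes T}=\mathrm{id}_{S\otimes T}\otimes a'$. This is an equation $a\otimes1=1\otimes a'$ in $\mathrm{Mat}_m(k)\otimes\mathrm{Mat}_m(k)$, and it forces $a$ to be a scalar. As $a$ was arbitrary, $m=1$.

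Now $S\otimes(T\otimes S)\cong S$, so the trivial object $T\otimes S$ is also isomorphic to $\mathbf 1$. Finally, if $M$ has degree $g$, then $M\otimes T$ is trivial, so $M\cong(M\otimes T)\otimes S$ is a direct sum of copies of $S$.

**Step 2.** *The abelian category.*

Let $P$ be the direct sum of the projective covers of the simple objects, each taken once. Put $E=\mathrm{End}(P)$. The functor $Q=\mathrm{Hom}(P,-)$ is an equivalence from $\mathcal C$ to finite-dimensional right $E$-modules. It takes simple objects to one-dimensional spaces, so $\dim Q(M)$ is the length $\ell(M)$.

By naturality, the homomorphism $\theta_P:R\to E$ has central image. For $g\in G(k)$, let $\mathfrak m_gP$ be the sum of the images of the $\theta_P(f)$ with $f\in\mathfrak m_g$, and put $S_g=P/\mathfrak m_gP$. This object has degree $g$. By Step 1 it is zero or a direct sum of copies of one simple object $S$. Since $\dim\mathrm{Hom}(P,S)=1$, it is zero or simple.

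Thus the algebra $E/\mathfrak m_gE=Q(S_g)$ has dimension at most one. So $R\to E$ is surjective modulo every maximal ideal of $R$. By Nakayama's lemma it is surjective.

Hence $E=\mathcal O(H)$ for a closed subscheme $H\subset G$, and $S_g$ is simple for $g\in H(k)$. For $x\in Q(M)$ we have $\theta_M(f)\circ x=x\circ\theta_P(f)$. So $Q$ takes $\theta_M(f)$ to multiplication by $f|_H$. Taking $M=\mathbf 1$ shows that $e\in H(k)$.

**Step 3.** *The tensor product.*

The space $B=Q(P\otimes P)$ is a module over $E\otimes E=\mathcal O(H\times H)$, acting through the two factors of $P\otimes P$. By right exactness, its fiber at a point $(g,h)$ is $Q(S_g\otimes S_h)$. This is one-dimensional by Step 1. Since $E\otimes E$ is a finite product of local rings, Nakayama's lemma shows that $B$ is generated by one element $\delta:P\to P\otimes P$.

Being projective, $P$ is a direct summand of a dualizable object, so $P\otimes-$ is exact. Also $\ell(P\otimes S)=\ell(P)$ for every simple $S$, because $S$ is invertible. Hence
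$$\dim B=\ell(P)^2=\dim (E\otimes E),$$
and $B$ is free on $\delta$. In other words, the natural map
$$J_{M,N}:Q(M)\otimes_kQ(N)\to Q(M\otimes N),\qquad x\otimes y\mapsto(x\otimes y)\circ\delta,$$
is bijective for $M=N=P$. Both sides are right exact in each variable, and every object has a presentation by direct sums of copies of $P$. So $J_{M,N}$ is always bijective. By (2) it is $R$-linear, where $R$ acts on the source through $\Delta$.

Taking $M=N=P$, we see that $f|_H=0$ implies $(\Delta f)|_{H\times H}=0$. So $H$ is closed under multiplication. The map $(x,y)\mapsto(x,xy)$ is then a closed immersion of the finite scheme $H\times H$ into itself, hence an isomorphism. So $H$ is closed under inversion and is a subgroup scheme.

**Step 4.** *The associator.*

We first normalize $\delta$. Choose a basis vector $\pi:P\to\mathbf 1$ of $Q(\mathbf 1)$, and note that $\pi a=a(e)\pi$ for $a\in E$. The elements $l=(\pi\otimes\mathrm{id})\delta$ and $r=(\mathrm{id}\otimes\pi)\delta$ of $E$ are units, because $J_{\mathbf 1,P}$ and $J_{P,\mathbf 1}$ are bijective. Also $l(e)=r(e)$, because $\pi l=(\pi\otimes\pi)\delta=\pi r$. Replacing $\delta$ by $l(e)(r^{-1}\otimes l^{-1})\delta$ makes $l=r=1$. Then $J$ respects the unit constraints.

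Now transport the associator of $\mathcal C$ along $(Q,J)$. The result is a natural automorphism of the functor $(L,M,N)\mapsto L\otimes_kM\otimes_kN$ on $E$-modules. By naturality it is multiplication by a unit $\omega\in E^{\otimes3}$, namely its value on $1\otimes1\otimes1\in E^{\otimes 3}$. The pentagon axiom reads
$$\omega(x,y,zw)\,\omega(xy,z,w)=\omega(y,z,w)\,\omega(x,yz,w)\,\omega(x,y,z).$$
Compatibility with the unit constraints says that $\omega=1$ when any argument is $e$. So $\omega$ is a normalized 3-cocycle, and $(Q,J):\mathcal C\to\mathrm{Coh}(H,\omega)$ is a monoidal equivalence. ∎

## 5. Proof of the theorem

Let $\mathcal C$ again be the category of $A$-modules in $\mathcal D$. By Section 2 and Lemma 1, it satisfies the hypotheses of Proposition 3. We identify it with $\mathrm{Coh}(H,\omega)$ and write $\otimes$ and $\mathbf 1$ for its product and unit. This product is exact, so $\mathcal Z(\mathcal C)$ is abelian, with kernels and cokernels computed in $\mathcal C$.

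By Lemma 2, the exact braided monoidal functor
$$\widetilde F:\mathcal D\to\mathcal Z(\mathrm{Coh}(H,\omega))$$
is fully faithful. It remains to show that $H=G$ and that $\widetilde F$ is essentially surjective.

**(a) We have $H=G$.**

By (3), for $V\in\mathrm{Rep}(G)$ the half-braiding of $\widetilde F(V)$ is multiplication by the matrix $\rho|_H$. So the morphisms $\widetilde F(V)\to\widetilde F(V')$ are exactly the $H$-linear maps $V\to V'$. Since $\widetilde F$ is full, every $H$-linear map between representations of $G$ is $G$-linear.

The Hopf algebra $kH$ is injective over itself, so there is an $H$-linear projection $p:kG\to kG$ with image $kH$. It is $G$-linear and $p(1)=1$, so $p=\mathrm{id}$. Thus $H=G$.

**(b) For $(W,\gamma)\in\mathcal Z(\mathcal C)$, the submodule $W_0=\{w\in W:\mathfrak m_ew=0\}$ is a subobject in $\mathcal Z(\mathcal C)$, and $W_0\cong\widetilde F(V)$ for some $V\in\mathrm{Rep}(G)$.**

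Let $N\in\mathcal C$ and $f\in R$. The map $\gamma_N:N\otimes W\to W\otimes N$ is $R$-linear, so it commutes with $\Delta f$. Multiplication by $f$ is an endomorphism of $N$, so by naturality $\gamma_N$ intertwines $f\otimes1$ with $1\otimes f$. Hence $\gamma_N$ maps the common kernel of the operators $\Delta f-f\otimes1$ onto the common kernel of the operators $\Delta f-1\otimes f$.

The equation $xy=x$ defines the subscheme $G\times\{e\}$ of $G\times G$. So the elements $\Delta f-f\otimes1$ generate the ideal $R\otimes\mathfrak m_e$, and the first kernel is $N\otimes W_0$. Likewise the second kernel is $W_0\otimes N$. Thus $\gamma$ restricts to a half-braiding on $W_0$.

In $\mathcal C$ we have $W_0\cong\mathbf 1^n$. The natural endomorphisms of the identity functor of $R$-modules are the elements of $R$. So this half-braiding is multiplication by a matrix $\rho\in GL_n(R)$. Equation (1) with $M=N=R$ gives $\Delta\rho_{ij}=\sum_l\rho_{il}\otimes\rho_{lj}$. Thus $\rho$ defines a representation $V$, and $W_0\cong\widetilde F(V)$ by (3).

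**(c) The functor $\widetilde F$ is essentially surjective.**

Let $Z\in\mathcal Z(\mathcal C)$, and choose an epimorphism $q:F(X)\to Z$ in $\mathcal C$. Put $W=Z\otimes\widetilde F(X)^*\in\mathcal Z(\mathcal C)$. By duality, $q$ corresponds to a morphism $\mathbf 1\to W$ in $\mathcal C$, and any such morphism lands in $W_0$. Therefore $q$ factors through
$$W_0\otimes\widetilde F(X)\hookrightarrow Z\otimes\widetilde F(X)^*\otimes\widetilde F(X)\xrightarrow{\ \mathrm{id}\otimes\mathrm{ev}\ }Z,$$
and this composite is surjective. By (b) it is a morphism in $\mathcal Z(\mathcal C)$, and its source is isomorphic to $\widetilde F(V\otimes X)$ for some $V\in\mathrm{Rep}(G)$.

So every object of $\mathcal Z(\mathcal C)$ is a quotient of an object in the image of $\widetilde F$. Applying this also to the kernel gives an exact sequence
$$\widetilde F(X_1)\to\widetilde F(X_0)\to Z\to0 .$$
By fullness, the first arrow is $\widetilde F(\varphi)$ for some $\varphi:X_1\to X_0$. By exactness, $Z\cong\widetilde F(\operatorname{coker}\varphi)$.

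Hence $\widetilde F:\mathcal D\to\mathcal Z(\mathrm{Coh}(G,\omega))$ is a braided tensor equivalence. ∎

**Remark.** By (3), this equivalence sends $V\in\mathcal E$ to the trivial object $\underline V\otimes\mathbf 1$ with half-braiding $\rho$. So it carries the given embedding of $\mathrm{Rep}(G)$ in $\mathcal D$ to the canonical embedding in $\mathcal Z(\mathrm{Coh}(G,\omega))$.
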